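\documentclass{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Stable Two-Body Superconducting Detector of the Full Tidal Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two free rigid bodies held together only by persistent currents are studied as a space-based gravitational-wave detector. We find all the stiffness matrices that such a pair can have. Two circuits never give a stable equilibrium, while three give any prescribed positive definite stiffness. Seven circuits are necessary and sufficient for a stable detector of all five components of the vacuum tidal tensor. It needs no platform, and its resonance frequency can be arbitrarily low. In the standard model of SQUID noise, no other set of circuits on the same bodies has a lower broadband noise for all waves.
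\end{abstract}
\maketitle

\section{Introduction}

To find the direction and polarization of a gravitational wave with one instrument, it is desirable to measure the whole tidal tensor. The full-tensor designs known to us use an elastic sphere \cite{Forward,JM}, six superconducting test masses on a rigid platform \cite{SOGRO}, or four suspended masses \cite{OhPaik}. Verozub \cite{Verozub} proposed a much simpler device for space: two weightless superconducting solenoids resting in the magnetic potential well of Kozorez \cite{Kozorez}. It reads one component of the tensor, and its stability was examined only along the axis.

Stability in the other directions is the main difficulty. Particular arrangements of rings with fixed supports have been studied in \cite{KK,Bishaev}. Navau \textit{et al} \cite{Navau} argued that a single thin loop cannot be trapped in a static field, and discussed qualitatively how assemblies of several rings can be. Stable contactless bonds are also obtained by flux pinning in bulk type-II superconductors \cite{ZhuPeck}.

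In this paper we solve the general problem for two free bodies with thin circuits. We determine which stiffness and readout matrices occur, and the least number of circuits for each. We then show that two bodies suffice for a full-tensor detector, and construct one with the least number of circuits and optimal broadband amplifier noise. The construction uses two known ideas: the superconducting negative spring \cite{Parke}, and the tidal torque on an extended body as a signal \cite{TOBA}.

\section{The Stiffness of Magnetically Interacting Superconducting Circuits}

Consider two free rigid bodies $A$ and $B$ carrying $n$ closed superconducting circuits in all. As in \cite{Verozub}, the circuits are described by their inductances, that is, the wires are thin. The windings lie in open balls $\Omega_A$ and $\Omega_B$ with disjoint closures. The rest of each body is nonmagnetic and may extend outside its ball.

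We allow two standard elements. Coaxial leads join loops in series without producing a field. Shielded coils and transformers add any constant positive semidefinite matrix to the block of the inductance matrix that belongs to one body.

The position of $B$ relative to $A$ is given by the rigid motion $\exp q$, where $q=(v,\theta)\in\mathbb{R}^6$ corresponds to the vector field $v+\theta\times x$. The fluxes $\Phi$ are conserved, so the potential energy and the currents are
\begin{equation}
U(q)=\frac12\,\Phi^TL(q)^{-1}\Phi,\qquad I=L^{-1}\Phi .
\end{equation}
Only the mutual inductances $M_{ij}$ with $i\in A$, $j\in B$ depend on $q$. Let $q=0$ be an equilibrium, and let $G$ be the $n\times6$ matrix with columns $(\partial_\alpha L)I$. Differentiation gives $\partial_\alpha U=-\frac12I^T(\partial_\alpha L)I$. The signal currents and the stiffness $K=U''(0)$ are therefore
\begin{equation}
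\fl \delta I=-L^{-1}Gq,\qquad
K=W-\sum_{i\in A,\,j\in B}I_iI_jM_{ij}''(0),\qquad W=G^TL^{-1}G .
\label{K}
\end{equation}
We call $W$ the \textit{readout matrix}. The form $q^TWq$ equals $\delta I^TL\,\delta I$, and its rank is the number of independent signals.

We call the equilibrium \textit{stable} if $K>0$. Conservation of energy then keeps the relative position near $q=0$ after any small disturbance. Small static forces and small winding errors only displace such an equilibrium.

For a symmetric $6\times6$ matrix, divided into $3\times3$ blocks, put
\[
t_1(K)=\mathrm{tr}\,K_{vv},\qquad t_2(K)=\mathrm{tr}\,K_{v\theta}.
\]
Let $\cZ$ be the 19-dimensional space on which $t_1=t_2=0$.

\begin{lemma}
Every mutual inductance $M$ between the bodies satisfies $M''(0)\in\cZ$.
\end{lemma}

\pf In $\Omega_B$ the field of a unit current in the circuit on $A$ is $\nabla\varphi$, with $\varphi$ harmonic. Let $\rho(f)$ be the flux of $\nabla f$ through the circuit on $B$, and write $(v+\theta\times x)\cdot\nabla=\sum q_\alpha X_\alpha$. Then $M(q)=\rho(\varphi\circ\exp q)$, so at $q=0$
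\begin{equation}
\fl M=\rho(\varphi),\qquad \partial_\alpha M=\rho(X_\alpha\varphi),\qquad
\partial_\alpha\partial_\beta M=\frac12\rho\big((X_\alpha X_\beta+X_\beta X_\alpha)\varphi\big).
\label{jet}
\end{equation}
The operators that appear in $t_1$ and $t_2$ are $\nabla^2$ and $\nabla\cdot(x\times\nabla)\equiv0$. Both annihilate $\varphi$. \epf

The first identity is Earnshaw's theorem \cite{Earnshaw}. A condition like the second restricts networks of ordinary springs \cite{Loncaric}.

With one circuit on each body, $U$ depends on $q$ only through one function $M$, which is harmonic in $v$. By the mean value property, $M$ takes the value $M(0)$ on every small sphere $|v|=\mathrm{const}$. Hence $U$ never has an isolated minimum; this is essentially the observation of \cite{Navau}. For the solenoids of \cite{Verozub},
\[
U=\frac{\Phi_1^2}{2L_1}+\frac{(\Phi_2-M\Phi_1/L_1)^2}{2(L_2-M^2/L_1)} ,
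\]
so the minimum is attained on the whole hypersurface $M=L_1\Phi_2/\Phi_1$. Sideways displacements and tilts along it meet no restoring force.

We now show that Lemma 1 is the only restriction. Call $(M,M',M'')$ at $q=0$ the \textit{jet} of a pair of circuits. It lies in the 26-dimensional space $\cJ=\mathbb{R}\oplus\mathbb{R}^6\oplus\cZ$.

\begin{lemma}
There is a circuit in $\Omega_A$ with the following property. Given finitely many nonzero $j_a\in\cJ$ and any sufficiently small $\delta>0$, there are disjoint circuits in $\Omega_B$ whose jets with it are exactly $\delta j_a$.
\end{lemma}

\pf \textit{Step 1: point dipoles.} Choose ten points $p_k\in\Omega_A$ on which no nonzero polynomial of degree at most two vanishes simultaneously. Put $\varphi=\sum\varphi_k$, where $\varphi_k=\partial_z|x-p_k|^{-1}$. A point dipole on $B$, at $x$ and with direction $\nu$, has the jet (\ref{jet}) with $\rho(f)=\nu\cdot\nabla f(x)$. We claim that these jets span $\cJ$.

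A linear functional that vanishes on all of them is an operator
\[
D=c+\sum b_\alpha X_\alpha+\sum Q_{\alpha\beta}X_\alpha X_\beta,\qquad Q=Q^T,
\]
for which $D\varphi$ is constant in $\Omega_B$. By analyticity it is constant outside the points $p_k$, so $D\varphi_k$ is bounded near $p_k$. Each $X_\alpha$ is a constant vector field plus a rotation about $p_k$. Thus $D\varphi_k$ is a sum of homogeneous functions of $y=x-p_k$ of degrees $-4$, $-3$ and $-2$, and each of them must vanish.

Recall that a homogeneous polynomial $P$ satisfies $P(\partial)|y|^{-1}=0$ for $y\ne0$ only if $\xi\cdot\xi$ divides $P(\xi)$ \cite{Hobson}. Regard $Q$ as a quadratic form $Q(\xi,\eta)$ on $\mathbb{C}^3\oplus\mathbb{C}^3$. The term of degree $-4$ corresponds to $P=\xi_z\,Q(\xi,p_k\times\xi)$. Therefore $Q(\xi,p_k\times\xi)=0$ for every complex null vector $\xi$.

For fixed $\xi$, the function $Q(\xi,p\times\xi)$ is a polynomial in $p$ of degree at most two. It vanishes at all $p_k$, and hence for all complex $p$. The vectors $p\times\xi$ fill the plane $\xi\cdot\eta=0$. It follows that
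\[
\xi^TQ_1\xi+2\xi^TQ_2\eta+\eta^TQ_3\eta=0\qquad\mbox{whenever}\quad \xi\cdot\xi=\xi\cdot\eta=0,\quad \xi\neq0,
\]
where $Q_1,Q_2,Q_3$ are the blocks of $Q$. Scaling $\eta$ shows that the three terms vanish separately, and we take them in turn.
\begin{itemize}
\item The form $Q_1$ vanishes on the null cone, so it is scalar.
\item Every null vector is an eigenvector of $Q_2^T$. The nonzero null vectors form a connected set that spans $\mathbb{C}^3$, so $Q_2$ is scalar.
\item Every $\eta$ is orthogonal to some nonzero null vector, so $Q_3=0$.
\end{itemize}
Thus the quadratic part of $D$ is a combination of the two operators in Lemma 1, and it annihilates each $\varphi_k$.

The term of degree $-3$ now corresponds to the product of $\xi_z$ and a linear form. Such a product is divisible by $\xi\cdot\xi$ only if it is zero. So the affine vector field $\sum b_\alpha X_\alpha$ vanishes at all $p_k$, and $b=0$. Finally $c=0$. The functional therefore vanishes on $\cJ$, which proves the claim.

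\textit{Step 2: finite loops.} Choose 26 dipoles $(x_l,\nu_l)$ whose jets form a basis of $\cJ$. This condition is open, so the points can be taken distinct, with a separate set of points for each $j_a$. Replace the ten dipoles on $A$ by equal small circular loops in series. Their field per unit area tends, with all derivatives, to a fixed multiple of $\nabla\varphi$ in $\Omega_B$. For small loops the 26 jets therefore still form a basis $e_l$ of $\cJ$.

At each $x_l$ put a circular loop with normal $\nu_l$ and signed area $s_l$, and join these loops in series. The jet of this circuit is a $C^1$ function of $(s_l)$ of the form $\sum s_le_l+O(\sum s_l^2)$. By the inverse function theorem it takes every sufficiently small value in $\cJ$. Small loops with distinct centres are disjoint. \epf

\begin{theorem}
Let $K$ and $W$ be symmetric $6\times6$ matrices, with $W\ge0$ of rank $r\ge1$. They are the stiffness and readout matrices of some equilibrium if and only if $K-W\in\cZ$. The least number of circuits that realizes them is $r+1$ if $K=W$, and $r+2$ otherwise.
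\end{theorem}

\pf The condition is necessary by (\ref{K}) and Lemma 1. Write $I=I^A+I^B$, separating the currents on the two bodies. At equilibrium
\[
(I^A)^T(\partial_\alpha L)I=(I^B)^T(\partial_\alpha L)I=-\partial_\alpha U=0 ,
\]
so the columns of $G$ are orthogonal to both $I^A$ and $I^B$. Since $W\ne0$, at least one of these vectors is nonzero, and $r\le n-1$. If $K\neq W$, both are nonzero by (\ref{K}), and $r\le n-2$.

For the converse write $W=\sum_{a=1}^rg_ag_a^T$. Give $A$ the circuit of Lemma 2. Give $B$ a \textit{sensing circuit} with jet $\delta(0,g_a,0)$ for each $a$. If $K\ne W$, give it also a \textit{bias circuit} with jet $\delta(0,0,W-K)$. All mutual inductances between the bodies vanish at $q=0$. With shielded coils, make the block of $L$ on $B$ equal to $\ell$ times the identity; any sufficiently large $\ell$ will do.

Trap the fluxes that give the current $I_0=\sqrt\ell/\delta$ on $A$, zero sensing currents, and the bias current $1/(\delta I_0)$. The force and torque vanish, because the bias circuit has $M'=0$. The nonzero rows of $G$ are $\sqrt\ell\,g_a^T$. Formula (\ref{K}) now gives the prescribed $W$ and $K$. \epf

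\begin{corollary}
Every positive definite $K$ is the stiffness of a pair with three circuits, and of no pair with fewer.
\end{corollary}

\pf Take a unit vector $\nu$ and put $g=(t_1\nu,\,t_2\nu)/\sqrt{t_1}$, with $t_i=t_i(K)$. Then $K-gg^T\in\cZ$, and Theorem 1 applies with $W=gg^T$. Two circuits were excluded above. \epf

For example, let $K$ be diagonal, with transverse stiffness $k_\perp$ and axial stiffness $k_z$, and let $\nu$ point along the axis. The only nonzero entry of $W$ is then $2k_\perp+k_z$. The axial mode can be made arbitrarily soft without loss of signal current. In the two-solenoid well $W=K$, and the signal current per unit displacement vanishes together with the stiffness.

\section{The Magnetically Coupled Bodies as a Detector of the Tidal Tensor}

Consider the pair, initially at rest, in a weak tidal field that gives the point $x$ the acceleration $E(t)x$. The tensor $E$ is symmetric. For a wave of strain $h(t)e$ it equals $\frac12\ddot h\,e$, and in general relativity it is traceless in vacuum. We assume that the wavelength is much longer than the detector, so the direct action of the wave on the magnetic field can be neglected.

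Let $r_i$ be the centres of mass, $d=r_B-r_A$, and $\mu$ the reduced mass. Introduce the second moments, assumed positive definite, and their ratio:
\[
S_i=\int_i(x-r_i)(x-r_i)^T\,dm,\qquad R=S_BS_A^{-1}.
\]
Give displacement fields the scalar product $\langle u,u'\rangle=\int u\cdot u'\,dm$. Let $V$ be the space of fields that are rigid on each body, $V_0$ the subspace of common rigid motions, and $V_1$ its orthogonal complement in $V$. The relative displacement $q$ is a coordinate on $V_1$, in which the scalar product is a mass matrix $\cM$.

Let $\cT E$ be the coordinate of the orthogonal projection of the field $Ex$ on $V_1$. The small oscillations obey
\begin{equation}
\cM\ddot q+Kq=\cM\,\cT E .
\label{motion}
\end{equation}
The strength of the coupling is $C(E)=(\cT E)^T\cM\,\cT E$. Subtracting the squared projection on $V_0$ from that on $V$ gives
\begin{equation}
C(E)=\mu|Ed|^2+\tau_A^TJ_A^{-1}\tau_A+\tau_B^TJ_B^{-1}\tau_B-\tau^TJ^{-1}\tau .
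\label{C}
\end{equation}
Here $J_i$ and $\tau_i$ are the inertia tensor and tidal torque of each body about its centre of mass, and $J$ and $\tau$ are those of the whole system.

\begin{theorem}
Let $\kappa$ be the dimension of the span of $d$, $Rd$ and $R^2d$. The map $\cT$ is injective on traceless tensors if and only if $\kappa\ge2$. It is injective on all symmetric tensors if and only if $\kappa=3$.
\end{theorem}

\pf We have $\cT E=0$ exactly when $Ex$ differs from a common rigid motion by a field orthogonal to $V$. Write that field as $Fx-c$, where $F$ has the symmetric part $E$. Orthogonality to the translations of both bodies means $Fr_A=c=Fr_B$, that is, $Fd=0$. Orthogonality to their rotations means that $FS_A$ and $FS_B$ are symmetric.

An antisymmetric solution satisfies $FS_A+S_AF=0$, and so is zero. Thus the solutions $F$ correspond one to one to the kernel of $\cT$. Put
\[
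Y=S_A^{-1/2}FS_A^{1/2},\qquad \tilde R=S_A^{-1/2}S_BS_A^{-1/2},\qquad \tilde d=S_A^{-1/2}d .
\]
The conditions become $Y=Y^T$, $Y\tilde R=\tilde RY$ and $Y\tilde d=0$, and we have $\mathrm{tr}\,Y=\mathrm{tr}\,E$. Hence $Y$ vanishes on the span of the vectors $\tilde R^k\tilde d$. This span has dimension $\kappa$, and its orthogonal complement is invariant under the symmetric matrix $\tilde R$.

If $\kappa=3$, then $Y=0$. If $\kappa=2$, the solutions are the multiples of the projector on the complement, whose trace is one. If $\kappa\le1$, the complement contains two orthogonal eigenvectors of $\tilde R$, and the difference of their projectors is a traceless solution. \epf

A solenoid coaxial with $d$ has $d$ as a principal axis. A pair of them has $\kappa=1$, so no readout can make it a full-tensor detector.

When $\kappa=3$, Theorem 1 with $K=W=\omega_0^2\cM$ gives a stable detector with seven circuits. It measures all six components of $E$, including the trace allowed by other theories of gravitation. For the five vacuum components, seven circuits allow more: the readout gain becomes independent of the resonance frequency.

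\begin{theorem}
Any stable two-body detector of the five vacuum components has at least seven circuits.

Suppose that $S_A$ and $S_B$ have a common principal axis perpendicular to $d$, that $d\times Rd\ne0$, and that the eigenvalues of $R$ are distinct. Then for any $w>\omega_0^2>0$ there is a stable detector with seven circuits such that the five-dimensional signal space $V_5=\{\cT E:\mathrm{tr}\,E=0\}$ consists of normal modes of frequency $\omega_0$, and $W=w\cM$ on $V_5$. The same windings serve for all $w$ and $\omega_0$.
\end{theorem}

\pf Five independent signals require $r\ge5$. If $K\ne W$, Theorem 1 gives $n\ge7$. If $K=W>0$, then $r=6$, and again $n\ge7$.

Let $\sigma$ be the reflection in the plane through both centres perpendicular to the common axis, and take the origin in this plane. Since $\sigma$ commutes with $R$ and fixes $d$, we have $\kappa=2$. By the proof of Theorem 2, $V_5$ has dimension five and is the whole range of $\cT$.

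Let $\zeta\in V_1$ be a unit field orthogonal to $V_5$. Define $\cM_1$ by $q^T\cM_1q=\langle\zeta,q\rangle^2$, and put $\cM_5=\cM-\cM_1$. Both forms depend only on the masses, centres and second moments, so they are invariant under the reflection. The reflection acts as $(v,\theta)\mapsto(\sigma v,-\sigma\theta)$ and reverses $t_2$. Therefore $t_2(\cM_1)=t_2(\cM_5)=0$. Also $t_1(\cM_5)>0$, since otherwise $\cM_5$ would have rank at most three.

We show that $t_1(\cM_1)=|\int_B\zeta\,dm|^2$ is positive. The field $\zeta$ is orthogonal to $V_0$ and to $Ex$ for every symmetric $E$. Hence $\int\zeta\,dm=0$ and $\int\zeta x^T\,dm=0$. If $t_1(\cM_1)=0$, then $\zeta=\Theta_i(x-r_i)$ on each body, with antisymmetric $\Theta_i$, and
\[
\Theta_AS_A+\Theta_BS_B=0 .
\]
Thus $\Theta_BR=-\Theta_A$ is antisymmetric, which means $\Theta_BR=R^T\Theta_B$. For eigenvectors $x_i$ of $R$ this gives $(\lambda_i-\lambda_j)x_i^T\Theta_Bx_j=0$. The eigenvalues are distinct, so $\Theta_B=\Theta_A=0$. This contradicts $\zeta\neq0$.

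Now put $\lambda=t_1(\cM_5)/t_1(\cM_1)>0$ and
\begin{equation}
W=w\cM_5,\qquad K=\omega_0^2\cM_5+\lambda(w-\omega_0^2)\cM_1 .
\end{equation}
Then $K>0$, and $K-W=(w-\omega_0^2)(\lambda\cM_1-\cM_5)$ is a nonzero element of $\cZ$. Theorem 1 realizes this pair with $5+2$ circuits. Changing $w$ and $\omega_0$ only rescales $W$ and $K-W$. This is done by changing the current on $A$ and the bias current. \epf

The bias circuit acts as a negative spring on all five signal modes. The positive stiffness that Earnshaw's theorem demands in return falls on the sixth mode, which carries no signal.

As an example, take $d$ along the $z$ axis and
\[
S_{A,B}=\frac{\mu|d|^2}{2}\left(\begin{array}{ccc}2&0&\pm1\\0&2&0\\ \pm1&0&1\end{array}\right).
\]
Open frames carrying a few weights can have such moments. The eigenvalues of $R$ are $1$ and $3\pm2\sqrt2$, and $Rd=|d|(-4,0,3)$, so Theorem 3 applies. The total second moment $S_A+S_B+\mu dd^T$ is isotropic. Hence $\tau=0$, and the Earth's tidal field exerts no net torque on the pair in equilibrium.

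In units of $\mu|d|^2/2$, the torques on the two bodies are
\[
\tau_{A,B}=\big(E_{yz}\mp E_{xy},\ \pm(E_{xx}-E_{zz})-E_{xz},\ \pm E_{yz}\big).
\]
With $J_i=\mathrm{tr}\,S_i-S_i$, formula (\ref{C}) becomes
\[
\fl \frac{2C(E)}{\mu|d|^2}=2E_{zz}^2+\frac23(E_{xx}-E_{zz})^2+\frac83E_{xz}^2+\frac{40}{11}E_{yz}^2+\frac8{11}E_{xy}^2 .
\]
Relative to $\mathrm{tr}\,E^2$ on traceless tensors, the eigenvalues of this form are $4/3$, $20/11$, $4/11$ and $(4\pm2\sqrt3)/3$. For every linearly polarized wave, normalized by $\mathrm{tr}\,e^2=2$, we obtain
\begin{equation}
C(e)\ge\frac{4-2\sqrt3}{3}\,\mu|d|^2>0.178\,\mu|d|^2 .
\label{Cmin}
\end{equation}
For comparison, two point masses have $C=\mu|d|^2$ in their best orientation and $C=0$ in their worst.

\section{Noises}

Consider an arbitrary system of circuits on the two bodies, some of which contain SQUIDs. Each SQUID reads the current with an additive noise $I_n$ and injects a flux noise $\Phi_n$. We use the standard model in which these noises are uncorrelated, with constant one-sided spectra $S_I$ and $S_\Phi$, the same for all SQUIDs. Put
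\[
\varepsilon=(S_IS_\Phi)^{1/2},\qquad \gamma=(S_I/S_\Phi)^{1/2}.
\]
Quantum mechanics requires $\varepsilon\ge\hbar$ \cite{Clerk}. Losses are neglected until the end of this section.

Let the matrix $P$ select the circuits that are read, and define
\[
\fl s=\omega^2,\quad \tilde K=\cM^{-1/2}K\cM^{-1/2},\quad \Gamma=PL^{-1}G\cM^{-1/2},\quad \Lambda=PL^{-1}P^T,\quad a=\cM^{1/2}\cT e .
\]
Thus $|a|^2=C(e)$. Replacing $\Phi$ by $\Phi+P^T\Phi_n$ adds the force $G^TL^{-1}P^T\Phi_n$ to (\ref{motion}). With $\chi=(\tilde K-s)^{-1}$ and $\Pi=\Gamma\chi\Gamma^T$, the vector of outputs is
\[
\frac{sh}{2}\,\Gamma\chi a+(\Lambda-\Pi)\Phi_n+I_n .
\]
Its noise matrix is $S_\Phi[(\Lambda-\Pi)^2+\gamma^2]$. The best linear combination of the outputs therefore has the strain noise $S_h$ given by
\[
\frac1{S_h}=\frac{s^2}{4S_\Phi}\left|(\Lambda-\Pi+i\gamma)^{-1}\Gamma\chi a\right|^2 .
\]

To simplify this expression, define real symmetric matrices $K_e$ and $H$ by
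\[
\fl K_e+iH=\tilde K-\Gamma^T(\Lambda+i\gamma)^{-1}\Gamma,\qquad\mbox{so that}\quad H=\gamma\,\Gamma^T(\Lambda^2+\gamma^2)^{-1}\Gamma\ge0 .
\]
Let $u=(K_e+iH-s)^{-1}a$ and $p=(\Lambda+i\gamma)^{-1}\Gamma u$. Then $u=\chi(a+\Gamma^Tp)$, whence $(\Lambda-\Pi+i\gamma)p=\Gamma\chi a$. Since $|p|^2=u^\dagger Hu/\gamma$, we find
\begin{equation}
\frac1{S_h(\omega;e)}=\frac{s^2}{4\varepsilon}\,u^\dagger Hu .
\label{Sh}
\end{equation}
At the finitely many $s$ where an inverse does not exist, this is understood by continuity.

Fix the lower edge $\omega_1$ of the band, and put
\[
S_*(e)=\frac{4\varepsilon}{C(e)\,\omega_1^2}.
\]

\begin{theorem}
Let the bodies be as in Theorem 3.

(a) The seven-circuit detector can be tuned so that, for every nonzero traceless $e$ and all $\omega\ge\omega_1$,
\begin{equation}
S_h(\omega;e)=S_*(e)\left[\left(1-\frac{\omega_1^2}{\omega^2}\right)^2+\frac{\omega_1^4}{\omega^4}\right]\le S_*(e).
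\label{opt}
\end{equation}

(b) For any system of circuits and SQUIDs on the same bodies, there is a linearly polarized plane wave with $\sup_{\omega\ge\omega_1}S_h(\omega;e)\ge S_*(e)$.

(c) For any such system and every nonzero traceless $e$,
\begin{equation}
\int_0^\infty\frac{d\omega}{\omega^3S_h}\le\frac{\pi C(e)}{8\varepsilon},\qquad\mbox{and hence}\quad \sup_{\omega\ge\omega_1}S_h\ge\frac{S_*(e)}{\pi}.
\label{sum}
\end{equation}
\end{theorem}

Thus no competitor improves the bound in (a) for all waves, and none improves it for a single wave by more than $\sqrt\pi$ in amplitude. Part (c) is a form of the known limit for lossless antennas \cite{Giffard,Price}. We include its short proof.

\medskip
\pf (a) Put a SQUID in each of the five sensing circuits, and take $\ell$ so large that $b=\gamma\ell>1$. In the construction of Theorem 1, $\Lambda=1/\ell$. On the signal space $\tilde K=\omega_0^2$ and $\Gamma^T\Gamma=w/\ell$, so there
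\[
K_e+iH=\omega_0^2-\frac{w}{1+ib}.
\]
Choose $w=\omega_1^2(b+1/b)$ and $\omega_0^2=\omega_1^2(1+1/b)$. Since $b>1$, we have $w>\omega_0^2$, as Theorem 3 requires. Then $K_e=H=\omega_1^2$, and (\ref{Sh}) gives (\ref{opt}).

(b) Split $\mathbb{R}^6$ into the span of the eigenvectors of $H$ with eigenvalues at most $\omega_1^2$, and the span of the others. One of these spaces has dimension at least three. It meets the five-dimensional signal space in at least a plane.

On this plane $\det e$ is an odd continuous function, so it vanishes for some $e\ne0$. A traceless tensor with zero determinant has eigenvalues proportional to $(1,-1,0)$. It is therefore the polarization of a plane wave. Let $a$ be the corresponding vector.

If $a$ lies in the first space, then $s^2u^\dagger Hu\to a^THa\le\omega_1^2|a|^2$ as $s\to\infty$. If it lies in the second, then $a=H^{1/2}a'$ with $|a'|\le|a|/\omega_1$. The equation for $u$ gives
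\[
u^\dagger Hu=\mathrm{Im}\,u^\dagger a\le(u^\dagger Hu)^{1/2}\,|a|/\omega_1 ,
\]
so $s^2u^\dagger Hu\le\omega_1^2|a|^2$ at $s=\omega_1^2$. In both cases (\ref{Sh}) gives the assertion.

(c) Let $\psi(t)=\exp[i(K_e+iH)t]\,a$ for $t\ge0$. Since $d|\psi|^2/dt=-2\psi^\dagger H\psi$, we have $\int_0^\infty\psi^\dagger H\psi\,dt\le|a|^2/2$. The Fourier transform of $H^{1/2}\psi$ is $iH^{1/2}u(s)$. By Plancherel's theorem, $\int u^\dagger Hu\,ds\le\pi|a|^2$. Substituting (\ref{Sh}) and $ds=2\omega\,d\omega$ gives (\ref{sum}). \epf

The bound (\ref{opt}) does not depend on $\ell$, so stray inductance in the sensing circuits costs nothing. The axial mode of \cite{Verozub} has $w=\omega_0^2$, and (\ref{Sh}) gives for it
\[
S_h=\frac{4\varepsilon}{C\omega_0^2}\left[\frac1b+b\left(1-\frac{\omega_0^2}{\omega^2}\right)^2\right].
\]
For $b\ge1$, its supremum over the band is at least $\frac12(b+1/b)S_*$. To see this, take $\omega\to\infty$ if $\omega_0^2\le2\omega_1^2$, and $\omega=\omega_1$ otherwise.

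For example, take the bodies of section 3 with masses of $10$~kg each, $|d|=0.35$~m and $\omega_1/2\pi=0.01$~Hz. By (\ref{Cmin}) and (\ref{opt}), throughout the band and for every direction and linear polarization,
\[
S_h^{1/2}\le1.0\times10^{-15}\,(\varepsilon/\hbar)^{1/2}\ \mathrm{Hz}^{-1/2}.
\]

Inequality (\ref{sum}) also limits what a device of this size can do. For a plane wave, $C(e)\le\int|x|^2\,dm$, with $x$ measured from the common centre of mass. This is below $2$~kg\,m$^2$ for the dimensions of \cite{Verozub}. Even with $\varepsilon=\hbar$, the noise then cannot stay below $10^{-16}$~Hz$^{-1/2}$ over the octave from $0.01$ to $0.02$~Hz. That is about four orders of magnitude above the noise of LISA \cite{LISA}. Within this noise model, the sensitivity comparable to LISA suggested in \cite{Verozub} is out of reach at that size.

It remains to consider thermal noise. The drag of a rarefied gas is linear in the velocity \cite{Cavalleri}, rather than quadratic as assumed in \cite{Verozub}. A weak damping force $-\beta\cM\dot q$ at temperature $T$ has the fluctuation spectrum $4k_BT\beta\cM$, and adds $16k_BT\beta/(C\omega^4)$ to $S_h$. This stays below $S_*$ in the band if
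\[
\beta<\frac{\varepsilon\omega_1^2}{4k_BT}.
\]
For $\varepsilon=10^4\hbar$, $T=1$~K and the above $\omega_1$, the right side is about $7\times10^{-11}$~s$^{-1}$.

\section{Conclusion}

Three persistent currents can bind two free bodies with any positive definite stiffness. Seven make them a stable detector of the whole vacuum tidal tensor, with optimal broadband amplifier noise in the sense of Theorem 4. Neither number can be reduced.

These results hold for rigid bodies, thin wires and white SQUID noise. The windings of Lemma 2 establish existence; we have not optimized them or bounded the currents that they need. Elastic modes, flux creep, low-frequency SQUID noise, residual rotation and the gravity of the spacecraft are not included. The optimality is relative to the given bodies, and a sensitivity of astrophysical interest would require a far larger $\mu|d|^2$ than in our example.

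\end{document}
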